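# A short proof of the slow phase for activated random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sleep rate, activated random walks on a ring, at a density close enough to one, make exponentially many jumps before they stabilize. We prove this with a union bound and one drift computation for a weighted count of the sleeping particles. The same proof works on every connected graph of bounded degree. It also gives the sharp order of the upper bound on the critical density of $\mathbb Z^2$ at small sleep rate.

## 1. Introduction

Place $m=\zeta N$ active particles at arbitrary positions on the ring $\mathbb Z_N$, with $N\ge3$. Active particles perform simple random walks at rate $1$. An active particle that is alone on its site falls asleep at rate $\lambda$, and it wakes when another particle arrives there. Let $J$ be the total number of jumps made until all particles are asleep. We prove the main theorem of de Lima, Rolla and Terra [8].

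**Theorem 1.** *For every $0<\lambda<\infty$ there are $\zeta_0<1$ and $\delta>0$ such that, for all large $N$, all $\zeta\ge\zeta_0$ and all initial positions,*
$$\mathbb P\big(J\ge e^{\delta N}\big)\ge 1-e^{-\delta N}.$$

### Previous results

For small $\lambda$, the slow phase was proved on the ring by Basu, Ganguly, Hoffman and Richey [3]. Asselah, Rolla and Schapira [2] extended it to all $\zeta>C\sqrt\lambda$. Forien and Gaudillière [4] proved it for small $\lambda$ on tori of every dimension.

For arbitrary $\lambda$ we know of three approaches.

- Asselah, Forien and Gaudillière [1] treat tori of dimension $d\ge2$ and sketch the case $d=1$. For $d\le2$ they use a multiscale induction over a hierarchy of clusters.
- Hoffman, Johnson and Junge [5] use layer percolation to obtain the slow phase at every density above the critical density of $\mathbb Z$. That this critical density is less than one is a separate theorem of Hoffman, Richey and Rolla [6].
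- De Lima, Rolla and Terra [8] give a shorter, self-contained proof. It uses blocks, a "carpet" procedure with nine invariants, two alternating modes, mass-balance equations and a one-block exponential estimate.

### What is new

We deduce Theorem 1 from the following explicit inequality.

**Theorem 2.** *Let $r=1-e^{-2\lambda}$. For all $1\le m\le N$, all initial positions and all $t\ge0$,*
$$\mathbb P(J\le t)\le(m+2t)\binom Nm\Big(\frac Nm\Big)^m r^{\,m-1}.$$

Section 2 proves both theorems. Beyond the standard construction of the model, it uses only gambler's ruin, the AM–GM inequality and Markov's inequality. Unlike [5], we do not identify the threshold density.

Steps 1 and 2 of the proof follow Forien and Gaudillière [4], and we prove them in full. The toppling rule of Step 2 is mentioned in [4, §1.7], but it is set aside there because it does not reduce to a simple one-dimensional process. The idea that the divergence of the harmonic series can beat any sleep rate is used in [6], [1, §1.6] and [8].

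The new ingredient is the choice of weights in Step 3. These weights absorb arbitrary gaps between the particles, so no blocks, clusters or scales are needed.

Section 3 is not needed for Theorem 1. It extends the theorem to all connected graphs of bounded degree. It also shows that the critical density of $\mathbb Z^2$ is $O(\lambda\log(1/\lambda))$ as $\lambda\to0$. This improves the bound $\lambda\log^a(1/\lambda)$ of [1], where $a$ is unspecified, and matches the lower bound of Kaufman and Meisel [7].

## 2. The proof

Label the sites $1,\dots,N$ around the ring. We use the standard site-wise construction [10], as in [8]. Each site carries an infinite stack of instructions, all independent. An instruction is *sleep* with probability $\lambda/(1+\lambda)$, and otherwise it is a *jump* to a uniformly chosen neighbour.

A site may be *toppled* only if it holds an active particle. Toppling executes the first unused instruction at that site. A jump moves one particle and wakes any sleeper at its destination. A sleep instruction puts the particle to sleep if it is alone, and otherwise has no effect.

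Topple until all particles are asleep. By the Abelian property [10, Lemma 2.4], the final configuration and the number $u(x)$ of instructions used at each site $x$ do not depend on the order of the topplings. Then $J$ is the number of jump instructions used, with $J=\infty$ if the system never stabilizes.

### Step 1. Fix the final set

Fix $t\ge0$ and a set $A=\{x_1<\dots<x_m\}$ of sites. Let $E_A$ be the event that $J\le t$ and the final set of occupied sites is $A$.

The *$A$-system* has the same initial configuration and the same stacks as the original system. The only difference is that its sleep instructions outside $A$ have no effect.

**Lemma.** *On $E_A$, any sequence of topplings in the $A$-system uses at most $u(x)$ instructions at each site $x$. In particular, it makes at most $t$ jumps.*

*Proof.* Suppose not, and consider the first moment at which some site $x$ is about to be toppled for the $(u(x)+1)$-th time. So far, exactly $u(x)$ instructions have been used at $x$, and at most $u(y)$ at every other site $y$. Thus $x$ has sent out as many particles as in the original stabilization, and has received no more. It therefore holds at most $\mathbf 1_A(x)$ particles. Since it is about to be toppled, $x\in A$ and $x$ holds exactly one particle, which is active.

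The original system starts with no sleepers and ends with a sleeper at $x$. Hence $u(x)\ge1$, and the $u(x)$-th instruction at $x$ is *sleep*. When the $A$-system executed this instruction, $x$ was occupied, and no particle has left $x$ since. As $x$ now holds only one particle, that particle was alone then and no other has arrived since. So it is asleep, a contradiction. ∎

### Step 2. Always topple the first active site

We run the $A$-system by a rule that depends only on the instructions already used. Each new instruction therefore has its original law, given the past. A particle cannot fall asleep while it is outside $A$ or shares its site. As long as this is the case, we may keep toppling the site it occupies, and it performs a simple random walk.

First we fill $A$. While some site of $A$ is empty, some particle is outside $A$ or shares its site. Let it walk until it reaches an empty site of $A$. After at most $m$ such walks, each site of $A$ holds one active particle.

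Then we proceed in *rounds*. In each round, take the least $k$ such that the particle at $x_k$ is active, and topple $x_k$ once.

- With probability $\lambda/(1+\lambda)$, the particle falls asleep.
- Otherwise it jumps, and we let it walk until it returns to $x_k$. It cannot fall asleep on the way, because all other sites of $A$ are occupied. This *excursion* wakes every sleeper it visits.

After each round, every site of $A$ again holds one particle. For $j<k$, an excursion from $x_k$ starts to the left with probability $1/2$, so gambler's ruin gives
$$\mathbb P(\text{an excursion from $x_k$ visits $x_j$})\ge\frac1{2(x_k-x_j)}.\tag{1}$$

Let $T$ be the number of rounds until all particles are asleep. On $E_A$, the Lemma allows at most $t$ jumps, so at most $t$ rounds are excursions. Each jump wakes at most one particle, so at most $m+t$ rounds put a particle to sleep. Hence
$$E_A\subseteq\{T\le m+2t\}.\tag{2}$$

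### Step 3. Weigh the sleepers

We now bound the probability that $T$ is small, without conditioning on $E_A$. Put $x_0=0$ and let $g_i=x_i-x_{i-1}\ge1$ be the gaps of $A$. Give the site $x_k$ the weight
$$w_k=\frac{r^{\,1-k}}{g_1g_2\cdots g_k}.$$
Let $V_n$ be the total weight of the sites holding a sleeper after $\min(n,T)$ rounds. Thus $V_0=0$.

**Claim.** *Given the past, the expected increase of $V$ in one round is at most $1$.*

*Proof.* Let $j<k$. Each of $g_{j+1},\dots,g_k$ is at most their product, so $x_k-x_j\le(k-j)\,g_{j+1}\cdots g_k$. Therefore
$$\frac{w_j}{x_k-x_j}\ge w_k\,\frac{r^{\,k-j}}{k-j}.\tag{3}$$
Also, our choice of $r$ means that
$$\sum_{i\ge1}\frac{r^i}{2i}=-\tfrac12\log(1-r)=\lambda.$$

Suppose the round topples $x_k$. Then the particles at $x_1,\dots,x_{k-1}$ are all asleep. By (1), the expected increase of $V$ is at most $1/(1+\lambda)$ times the left side of
$$\lambda w_k-\sum_{j<k}\frac{w_j}{2(x_k-x_j)}
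\;\le\; w_k\Big(\lambda-\sum_{i=1}^{k-1}\frac{r^i}{2i}\Big)
\;=\;w_k\sum_{i\ge k}\frac{r^i}{2i}
\;\le\;\sum_{i\ge k}\frac{r^{\,i-k+1}}{2(i-k+1)}
\;=\;\lambda.\tag{4}$$
The first inequality is (3). The second uses $w_k\le r^{1-k}$ and $i\ge i-k+1$. ∎

It follows that $\mathbb E V_n\le n$. If $T\le n$, then the particle at $x_m$ is asleep and $V_n\ge w_m$. Since $g_1+\dots+g_m\le N$, Markov's inequality and AM–GM give
$$\mathbb P(T\le n)\le\frac n{w_m}=n\,g_1\cdots g_m\,r^{\,m-1}\le n\Big(\frac Nm\Big)^m r^{\,m-1}.\tag{5}$$

### Step 4. Sum over the final set

*Proof of Theorem 2.* The event $\{J\le t\}$ is the union of the $\binom Nm$ events $E_A$. Bound each of them by (2) and (5), with $n=\lfloor m+2t\rfloor$. ∎

*Proof of Theorem 1.* If $m>N$, then $J=\infty$. So let $\zeta=m/N\le1$, and put
$$\varphi(\zeta)=\zeta^2(1-\zeta)^{(1-\zeta)/\zeta},$$
with $0^0=1$. The binomial theorem gives $\binom Nm\zeta^m(1-\zeta)^{N-m}\le1$, so Theorem 2 yields
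$$\mathbb P(J\le t)\le\frac{N+2t}{r}\Big(\frac r{\varphi(\zeta)}\Big)^m.\tag{6}$$

We have $r<1$, and $\varphi(\zeta)\to1$ as $\zeta\to1$. Choose $\zeta_0\in[\frac12,1)$ such that $\varphi\ge\sqrt r$ on $[\zeta_0,1]$, and set $\delta=\frac1{12}\log(1/r)$. For $\zeta\ge\zeta_0$, the last factor in (6) is at most $r^{m/2}\le r^{N/4}=e^{-3\delta N}$. Hence
$$\mathbb P\big(J\le e^{\delta N}\big)\le r^{-1}\big(N+2e^{\delta N}\big)e^{-3\delta N}\le e^{-\delta N}$$
for all $N$ larger than a constant that depends only on $\lambda$. ∎

**Remark.** By (6), the slow phase holds at every density with $\varphi(\zeta)>1-e^{-2\lambda}$. Since $\varphi(\zeta)\ge\zeta^2/e$ and $1-e^{-2\lambda}\le2\lambda$, it holds whenever $\zeta>\sqrt{2e\lambda}$. This recovers the slow phase of [2] with an explicit constant.

## 3. The same proof on other graphs

The geometry of the ring entered only through (1). Consider now a connected graph with vertices labelled $1,\dots,N$, on which particles jump to a uniformly chosen neighbour. Let $p(x,y)$ be the probability that simple random walk from $x$ visits $y$ before returning to $x$.

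**Theorem 3.** *Let $f(s)=s$ or $f(s)=1+\log s$, and let $D>0$. Suppose that $p(x,y)\ge1/(Df(x-y))$ for all labels $y<x$. Define $r\in(0,1)$ by $\sum_{i\ge1}r^i/f(i)=D\lambda$. Then, for any initial positions of $m$ active particles with $1\le m\le N$, and any $t\ge0$,*
$$\mathbb P(J\le t)\le(m+2t)\binom Nm f(N/m)^m\,r^{\,m-1}.$$

*Proof.* Steps 1 and 2 are unchanged, with the hypothesis in place of (1). On $[1,\infty)$, the function $f$ is increasing and concave, with $f(1)=1$ and $f(ab)\le f(a)f(b)$. In Step 3, take
$$w_k=\frac{r^{1-k}}{f(g_1)\cdots f(g_k)}.$$
Then $f(x_k-x_j)\le f(k-j)f(g_{j+1})\cdots f(g_k)$, so (3) becomes
$$\frac{w_j}{f(x_k-x_j)}\ge w_k\frac{r^{k-j}}{f(k-j)}.$$
Thus (4) holds with each denominator $2s$ replaced by $Df(s)$. Finally, AM–GM and concavity give $\prod_i f(g_i)\le f(N/m)^m$, and we sum over $A$ as before. ∎

We use three standard facts about the effective resistance $R$ [9, Chapters 9 and 10]:

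- $p(x,y)=1/(\deg(x)R(x,y))$.
- $R(x,y)\le\operatorname{dist}(x,y)$.
- On two-dimensional tori, $R(x,y)\le C(1+\log\operatorname{dist}(x,y))$ for $x\ne y$, with $C$ an absolute constant.

**Corollary 4.** *Theorem 1 holds on every connected graph with $N$ vertices and degrees at most $\Delta$, with constants that depend only on $\lambda$ and $\Delta$.*

*Proof.* By a theorem of Sekanina [11], the vertices of a finite connected graph can be listed so that consecutive vertices are at distance at most $3$. With this labelling, $p(x,y)\ge1/(3\Delta|x-y|)$. Theorem 3 with $f(s)=s$ and $D=3\Delta$ gives the inequality of Theorem 2 with $r=1-e^{-3\Delta\lambda}$. Step 4 then applies unchanged. ∎

Let $\zeta_c(d,\lambda)$ be the critical density of the model on $\mathbb Z^d$.

**Corollary 5.** *We have $\zeta_c(d,\lambda)<1$ for all $d\ge1$ and $0<\lambda<\infty$. Moreover, $\zeta_c(2,\lambda)=O(\lambda\log(1/\lambda))$ as $\lambda\to0$.*

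The first statement is the main theorem of [1]. The second, together with the lower bound in [7, Theorem 3(i)], gives $\zeta_c(2,\lambda)=\Theta(\lambda\log(1/\lambda))$, as predicted in [1].

*Proof.* Let $\tau$ be the stabilization time, in continuous time, on the torus $(\mathbb Z/n\mathbb Z)^d$, and put $N=n^d$. We use the following criterion [4, Theorem 4]. Start from i.i.d. Poisson$(\mu)$ numbers of active particles. If there is $c>0$ such that $\mathbb P(\tau<e^{cN})<e^{-cN}$ for all $n$, then $\zeta_c(d,\lambda)\le\mu$. It suffices to check this for large $n$, because $\mathbb P(\tau=\infty)>0$ for each $n$ and we may decrease $c$.

Suppose that the conclusion of Theorem 1 holds on these tori with some $\zeta_0$ and $\delta$, and let $\mu>\zeta_0$. Then $m\ge\zeta_0N$, except with probability exponentially small in $N$. If $m>N$, then $\tau=\infty$. Given an initial configuration with $\zeta_0N\le m\le N$, jumps occur at total rate at most $N$. Markov's inequality for the number of jumps by time $e^{\delta N/2}$ then gives
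$$\mathbb P\big(\tau<e^{\delta N/2}\big)\le\mathbb P\big(J<e^{\delta N}\big)+Ne^{-\delta N/2},$$
which is exponentially small. So the criterion applies, and $\zeta_c(d,\lambda)\le\zeta_0$. With Corollary 4, this proves the first statement.

For $d=2$, label the torus along a Hamiltonian path, so that $\operatorname{dist}(x,y)\le|x-y|$. Theorem 3 applies with $f(s)=1+\log s$ and $D=4C$. Since $r\le D\lambda$ and $\binom Nm\le(e/\zeta)^m$,
$$\mathbb P(J\le t)\le\frac{N+2t}{r}\left[\frac{eD\lambda\,(1+\log(1/\zeta))}{\zeta}\right]^m.$$
Put $\zeta_0=2eD\lambda\log(1/\lambda)$, and take $\lambda$ small enough that $e\lambda\le\zeta_0<1$. For $\zeta_0\le\zeta\le1$ we have $1+\log(1/\zeta)\le\log(1/\lambda)$, so the bracket is at most $1/2$. The conclusion of Theorem 1 therefore holds with this $\zeta_0$ and $\delta=(\zeta_0\log2)/3$. Hence $\zeta_c(2,\lambda)\le2eD\lambda\log(1/\lambda)$. ∎

## References

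1. A. Asselah, N. Forien, A. Gaudillière. The critical density for activated random walks is always less than 1. *Ann. Probab.* 52 (2024). arXiv:2210.04779.
2. A. Asselah, L. T. Rolla, B. Schapira. Diffusive bounds for the critical density of activated random walks. *ALEA* 19 (2022). arXiv:1907.12694.
3. R. Basu, S. Ganguly, C. Hoffman, J. Richey. Activated random walk on a cycle. *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019). arXiv:1709.09163.
4. N. Forien, A. Gaudillière. Active phase for activated random walks on the lattice in all dimensions. *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024). arXiv:2203.02476.
5. C. Hoffman, T. Johnson, M. Junge. The density conjecture for activated random walk. arXiv:2406.01731.
6. C. Hoffman, J. Richey, L. T. Rolla. Active phase for activated random walk on $\mathbb Z$. *Comm. Math. Phys.* 399 (2023).
7. H. Kaufman, J. Meisel. Asymptotic behavior of the critical density of activated random walk. arXiv:2512.00720.
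8. B. N. B. de Lima, L. T. Rolla, C. Terra. On the slow phase for fixed-energy activated random walks. *J. Appl. Probab.*, doi:10.1017/jpr.2026.10083. arXiv:2408.07049.
9. D. A. Levin, Y. Peres, E. L. Wilmer. *Markov Chains and Mixing Times.* American Mathematical Society, 2009.
10. L. T. Rolla. Activated random walks on $\mathbb Z^d$. *Probab. Surv.* 17 (2020), 478–544.
11. M. Sekanina. On an ordering of the set of vertices of a connected graph. *Publ. Fac. Sci. Univ. Brno* 412 (1960).
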